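\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\F}{{\mathcal F}}
\newcommand{\whF}{{\widehat{\F}}}
\newcommand{\whM}{{\widehat M}}
\newcommand{\mfg}{{\mathfrak g}}
\newcommand{\mfh}{{\mathfrak h}}
\newcommand{\mfd}{{\mathfrak d}}
\newcommand{\mfl}{{\mathfrak l}}
\newcommand{\mfm}{{\mathfrak m}}
\newcommand{\mfr}{{\mathfrak r}}
\newcommand{\mfs}{{\mathfrak s}}
\newcommand{\mfu}{{\mathfrak u}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\CP}{{\mathbb{CP}}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
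\newcommand{\Res}{\operatorname{Res}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\SO}{\mathbf{SO}}

\begin{document}

\title{Basic Characteristic Classes and Fields of Definition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The basic characteristic numbers of a Riemannian foliation live in its top basic cohomology. We prove that this group maps to zero in the cohomology of the ambient manifold unless the structural Lie algebra is defined over a fixed countable field. It follows that the Bott--Haefliger characteristic homomorphism of a finite-dimensional Lie algebra need not be injective. For an algebraic Lie algebra we show that it is injective with all coefficients if and only if the algebra is defined over a number field. The same condition decides whether the simply connected Lie group contains a Delone set of finite local complexity.
\end{abstract}

\maketitle

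\tableofcontents

\section{Introduction}

Bott \cite{Bott} discovered that the Pontryagin ring of the normal bundle of a foliation of codimension $q$ vanishes above degree $2q$. For a Riemannian foliation $(M,\F)$ the characteristic forms are basic, and the bound drops to $q$ (Pasternack \cite{Pasternack}). In the critical degree $q$, T\"oben \cite{Toeben} kept these forms in the basic cohomology $H^q(M,\F)$ and paired them with the transverse integral of Sergiescu \cite{Sergiescu}. He computed the resulting basic characteristic numbers of Killing foliations by localization at the closed leaves, and he stressed the difference from the older theory, which works in $H^*(M)$. We ask when the two theories can agree, that is, when
\begin{equation}\label{eq:forget}
H^q(M,\F)\longrightarrow H^q(M;\RR)
\end{equation}
can be nonzero.

One obstruction is elementary. Pontryagin classes are rational, so \eqref{eq:forget} vanishes as soon as two basic characteristic numbers have an irrational ratio. This says nothing about Lie foliations, which are the building blocks of all Riemannian foliations and have trivial normal bundle. For a Lie foliation with dense leaves, the map from basic to ordinary cohomology is the characteristic homomorphism $H^*(\mfg)\to H^*(M)$ of Bott and Haefliger \cite{BH,Haefliger76}. It is defined for every manifold with a flat $\mfg$-valued one-form, and with coefficients in any $\mfg$-module. We call a class \emph{invisible} if its image vanishes on every such manifold. Whether nonzero invisible classes exist is the finite-dimensional case of the nontriviality problem for characteristic classes of foliations. There are none if the simply connected group has a cocompact lattice. This covers the semisimple algebras \cite{Borel63} and the nilpotent algebras with a rational form. We know of no earlier example of a Lie algebra that has one.

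The answer turns out to be arithmetic. A real Lie algebra is \emph{defined over} a subfield $K\subset\RR$ if it has a basis with structure constants in $K$. It is \emph{algebraic} if it is the Lie algebra of a real linear algebraic group; all nilpotent and all perfect Lie algebras are algebraic. We write $\EE$ for the countable field of real exponentially algebraic numbers (Section \ref{sec:derivations}).

\begin{thmA}[Vanishing theorem]
Let $\F$ be a Riemannian foliation of codimension $q$ on a connected manifold $M$ that is complete for a bundle-like metric. Suppose that some basic $q$-form is not exact on $M$; for instance, suppose that the Euler--Pontryagin ring of the normal bundle is nonzero in $H^q(M;\RR)$. Then the structural Lie algebra $\mfg$ of $\F$ has the following properties.
\begin{enumerate}
\item[(i)] $\mfg$ is defined over $\EE$.
\item[(ii)] $[\mfg,\mfg]$ is defined over a number field.
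\item[(iii)] If $\mfg$ is algebraic, then it is defined over a number field.
\end{enumerate}
\end{thmA}

So Pasternack's vanishing range includes the degree $q$ for all but countably many structural Lie algebras. For algebraic Lie algebras there is a converse, and the same criterion settles a problem that does not mention foliations. A subset $D$ of a Lie group $G$ is a \emph{Delone set of finite local complexity} if $G=DK$ for some compact $K$, and $D^{-1}D$ meets every compact set in a finite set. Cocompact lattices are examples, and so are the vertex sets of Penrose tilings.

\begin{thmB}
Let $\mfg$ be an algebraic Lie algebra, with simply connected group $G$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\mfg$ is defined over a number field.
\item[(b)] For no finite-dimensional module $V$ does $H^*(\mfg,V)$ contain a nonzero invisible class.
\item[(c)] Some closed manifold carries a $\mfg$-Lie foliation with dense leaves whose characteristic homomorphism is injective for every finite-dimensional $V$.
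\item[(d)] $G$ contains a Delone set of finite local complexity.
\end{enumerate}
If $\mfg$ is unimodular, they are also equivalent to:
\begin{enumerate}
\item[(e)] $\mfg$ is the structural Lie algebra of a Riemannian foliation of a closed manifold for which \eqref{eq:forget} is nonzero.
\end{enumerate}
For an arbitrary Lie algebra, each of {\rm (b)--(e)} implies {\rm (i)--(iii)}. In particular, each holds for only countably many Lie algebras up to isomorphism.
\end{thmB}

There is a seven-dimensional nilpotent Lie algebra whose volume class is invisible. For the corresponding group, continuous real cohomology does not inject into the cohomology of the underlying discrete group (compare \cite{Milnor}). We also construct a Riemannian foliation of a closed manifold with $p_1^3\neq0$ in $H^{12}(M,\F)$, all ratios of its basic characteristic numbers being rational, such that $p_1^3$ vanishes in the ordinary cohomology of every foliation with the same transverse model. For Lie algebras that are not algebraic we obtain necessary conditions only (Remark \ref{rem:gap}).

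The main tool is a derivation $\partial$ of the field $\CC$. Applied to the structure constants of $\mfg$, it gives a Kodaira--Spencer class in $H^2(\mfg,\mfg_\CC)$. Applied to the transition maps of a foliation, it gives a primitive of that class. This is possible although $\partial$ is discontinuous, because the transition maps are locally constant. Poincar\'e duality then carries the vanishing to the top degree.

The ingredients have a long history. Descent by means of Kodaira--Spencer classes of field derivations is developed in \cite{Buium}, and discontinuous additive functionals have been used in the homology of discrete Lie groups since Dehn \cite{Dupont}. Bounded primitives are related to tilings and amenability in \cite{BW}. The converse in Theorem B adapts Borel's construction of cocompact lattices \cite{Borel63}. The closest result to the equivalence of (a) and (d) is due to Machado \cite{Machado}: a simply connected nilpotent Lie group contains a uniform approximate lattice if and only if its Lie algebra is defined over a number field. Finite local complexity is a much weaker requirement than being an approximate lattice. The arithmeticity theorems for Lie foliations in \cite{Zimmer,MN} are of a different kind, since they concern the holonomy group and assume that the leaves are locally symmetric.

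Section \ref{sec:flat} recalls the characteristic homomorphism, and Section \ref{sec:Molino} reduces the study of \eqref{eq:forget} to a leaf closure in the frame bundle. In Section \ref{sec:KS} we show that the Kodaira--Spencer class is invisible. The arithmetic foliations needed for the converse are built in Section \ref{sec:arith}. Section \ref{sec:main} contains the proofs of the two theorems and the examples. A descent lemma is proved in the appendix.

\section{Characteristic classes of flat forms}\label{sec:flat}

All Lie algebras and modules are finite-dimensional. Let $\mfg$ be a real Lie algebra of dimension $n$. A \emph{flat $\mfg$-form} on a manifold $M$, which need not be compact, is a form $\omega\in\Omega^1(M,\mfg)$ with $d\omega+\frac12[\omega,\omega]=0$. If $\omega$ is surjective at every point, its kernel defines a \emph{$\mfg$-Lie foliation}. Such a foliation is Riemannian, and its structural Lie algebra is $\mfg$ if the leaves are dense.

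For a $\mfg$-module $V$, the operator $d_\omega\alpha=d\alpha+\omega\cdot\alpha$ is a differential on $\Omega^*(M,V)$. Substitution of $\omega$ gives a chain map
$$
\omega^*:(C^*(\mfg,V),\delta)\longrightarrow(\Omega^*(M,V),d_\omega)
$$
from the Chevalley--Eilenberg complex, and it respects products. The induced map in cohomology is the \emph{characteristic homomorphism}. For a Lie foliation with dense leaves, $\omega^*$ identifies $C^*(\mfg,\RR)$ with the complex of basic forms.

\begin{dfn}
A class $[x]\in H^*(\mfg,V)$ is \emph{invisible} if $\omega^*x$ is $d_\omega$-exact for every flat $\mfg$-form $\omega$ on every manifold.
\end{dfn}

Suppose that $G$ is a contractible Lie group with Lie algebra $\mfg$. Every homology class of the discrete group $G^\delta$ is carried by a manifold with a flat $G$-bundle, and this bundle is topologically trivial. So under the van Est isomorphism the invisible classes in $H^*(\mfg,\RR)$ lie in the kernel of $H^*_{\rm cont}(G;\RR)\to H^*(G^\delta;\RR)$.

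Fix a nonzero $\nu\in\Lambda^n\mfg^*$.

\begin{lemma}\label{lem:duality}
If $\mfg$ has a nonzero invisible class with coefficients in some module, then $\omega^*\nu$ is exact for every flat $\mfg$-form $\omega$.
\end{lemma}

\begin{proof}
If $\mfg$ is not unimodular, then $\nu$ is already a coboundary. If $\mfg$ is unimodular, then $H^n(\mfg,\RR)=\Lambda^n\mfg^*$, and the pairing
$$
H^k(\mfg,V)\times H^{n-k}(\mfg,V^*)\longrightarrow H^n(\mfg,\RR)
$$
is nondegenerate \cite[Theorem 6.10]{Knapp}. Let $[x]\neq0$ be invisible, and choose a cocycle $y$ with $\langle x\wedge y\rangle=\nu$. If $\omega^*x=d_\omega\gamma$, then $\omega^*\nu=d\langle\gamma\wedge\omega^*y\rangle$.
\end{proof}

\section{Reduction to a leaf closure}\label{sec:Molino}

Let $\F$ be a Riemannian foliation of codimension $q$ on a connected manifold $M$ that is complete for a bundle-like metric. We use the following part of Molino's theory (\cite[Chapters 4 and 5]{Molino}; for the complete case see also \cite[Section 4.1]{GT} and \cite[Section 3.2]{Toeben}).

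Let $\pi:\whM\to M$ be the bundle of transverse orthonormal frames, with its lifted foliation $\whF$. The transverse Levi-Civita connection form is $\whF$-basic. The leaf closures of $\whF$ are the fibers of a fibration $\rho:\whM\to W$. On each fiber $N$ the foliation $\whF$ is a $\mfg$-Lie foliation with dense leaves, where $\mfg$ is the structural Lie algebra of $\F$. The fibration is locally trivialized by flows of complete foliate vector fields. Hence $W$ is covered by coordinate neighborhoods $U$ with diffeomorphisms $\rho^{-1}(U)\cong U\times N$ under which the leaves are products of a point of $U$ and a leaf in $N$.

\begin{prop}\label{prop:Molino}
If $\omega^*\nu$ is exact for every flat $\mfg$-form $\omega$, then every basic $q$-form of $(M,\F)$ is exact on $M$.
\end{prop}

\begin{proof}
We first show that every $\whF$-basic form $\hat\alpha$ of top transverse degree is exact on $\whM$. By a locally finite partition of unity on $W$, it suffices to treat the case where $\hat\alpha$ is supported over a compact subset of one of the sets $U$, and to find a primitive supported over the same subset.

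Let $\omega$ define the Lie foliation of $N$. Basic functions are constant on the fibers of $\rho$. Thus $\hat\alpha=\beta\wedge\omega^*\nu$ on $U\times N$, where $\beta$ is a compactly supported form of top degree on $U$. If $\omega^*\nu=d\gamma$, then $\pm\beta\wedge\gamma$ is the required primitive.

Now let $\alpha$ be a basic $q$-form on $M$. Let $\nu_\pi$ be the wedge product of the components of the connection form. It orients the fibers of $\pi$, and we scale it so that they have volume one. The form $\pi^*\alpha\wedge\nu_\pi$ is basic of top transverse degree, hence exact. Its integral along the compact fibers of $\pi$ is $\pm\alpha$, and integration along the fibers takes exact forms to exact forms.
\end{proof}

\section{The Kodaira--Spencer class}\label{sec:KS}

\subsection{Derivations}\label{sec:derivations}
A \emph{derivation} is an additive map $\partial:\CC\to\CC$ satisfying the Leibniz rule. No continuity is assumed. The numbers killed by all derivations are the algebraic numbers. A derivation is \emph{exponential} if $\partial e^z=e^z\partial z$ for all $z\in\CC$.

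Let $\EE$ be the field of real numbers killed by all exponential derivations. By a theorem of Kirby \cite[Theorem 1.1]{Kirby}, a complex number is killed by all exponential derivations if and only if it is \emph{exponentially algebraic}. This means that it is a coordinate of a solution, with nonzero Jacobian, of a system of $m$ equations in $m$ unknowns given by exponential polynomials with integer coefficients. There are countably many such systems, and such solutions are isolated. Hence $\EE$ is countable.

Let $\mfh$ be a real Lie algebra with basis $e_1,\dots,e_r$ and structure constants $c_{ij}^k$. The \emph{Kodaira--Spencer cochain} of $\partial$ is the element $\kappa=\kappa_\partial$ of $C^2(\mfh,\mfh_\CC)$ given by
$$
\kappa(e_i,e_j)=\sum_k(\partial c_{ij}^k)\,e_k .
$$
Suppose that $\mfh$ is a Lie algebra of real $N\times N$ matrices. Let $\mfm=M_N(\CC)$, an $\mfh$-module under the commutator, and let $\partial$ act on matrices entry by entry. Define an $\RR$-linear map $s:\mfh\to\mfm$ by $s(e_i)=\partial e_i$. Applying $\partial$ to the relations $[e_i,e_j]=\sum_kc_{ij}^ke_k$ gives
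\begin{equation}\label{eq:ds}
\delta s=\kappa\qquad\text{in }C^2(\mfh,\mfm).
\end{equation}
In particular $\kappa$ is a cocycle. We write $\equiv$ for congruence modulo the submodule $\mfh_\CC\subset\mfm$, and we denote classes in $\mfm/\mfh_\CC$ by a bar. The Leibniz rule shows that
\begin{equation}\label{eq:dX}
\partial X\equiv s(X)\qquad\text{for all }X\in\mfh .
\end{equation}

Let $H\subset\GL_N(\RR)$ be the connected Lie subgroup with Lie algebra $\mfh$. The map
$$
b:H\longrightarrow\mfm,\qquad b(h)=(\partial h)\,h^{-1},
$$
is in general discontinuous. It satisfies
\begin{equation}\label{eq:cocycle}
b(hh')=b(h)+\Ad(h)\,b(h').
\end{equation}

\begin{dfn}
The pair $(\mfh,\partial)$ is \emph{admissible} if $\partial$ is exponential, or if $\mfh$ is the Lie algebra of a real algebraic subgroup of $\GL_N$.
\end{dfn}

The next lemma says that for an admissible pair all the discontinuity of $b$ is tangent to $H$.

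\begin{lemma}\label{lem:smooth}
Let $(\mfh,\partial)$ be admissible. Then $\bar b:H\to\mfm/\mfh_\CC$ is smooth, and
$$
d\bar b_h(hX)=\Ad(h)\,\bar s(X)\qquad\text{for }h\in H,\ X\in\mfh .
$$
\end{lemma}

\begin{proof}
By \eqref{eq:cocycle} it is enough to prove that $\bar b$ is smooth near the identity, with differential $\bar s$ there.

Let $\partial$ be exponential. Consider the ring homomorphism
$$
j:\CC\longrightarrow\CC[\varepsilon]/(\varepsilon^2),\qquad j(z)=z+\varepsilon\,\partial z .
$$
We claim that $j(e^X)=e^{j(X)}$ for every complex matrix $X$. This holds for diagonal matrices by hypothesis. It holds for nilpotent matrices because the exponential is then a polynomial with rational coefficients. It is preserved under conjugation and under sums of commuting matrices. So the claim follows from the Jordan normal form. Comparing coefficients of $\varepsilon$ gives $b(e^X)=\int_0^1e^{\tau\ad X}(\partial X)\,d\tau$. For $X\in\mfh$ we obtain from \eqref{eq:dX}
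$$
\bar b(e^X)=\int_0^1e^{\tau\ad X}\,\bar s(X)\,d\tau .
$$
This is smooth in $X$, with linear part $\bar s$.

Now let $\mfh$ be the Lie algebra of an algebraic subgroup. Let $f_1,\dots,f_m$ generate the ideal of real polynomials in the matrix entries that vanish on this subgroup. For $h\in H$, the common kernel of the $(df_i)_h$ in $\mfm$ is $\mfh_\CC h$. Therefore
$$
L_h:\mfm/\mfh_\CC\longrightarrow\CC^m,\qquad L_h(\bar Y)=\bigl((df_i)_h(Yh)\bigr)_i,
$$
is an injective linear map depending smoothly on $h$. Let $f_i^\partial$ be obtained by applying $\partial$ to the coefficients of $f_i$. Applying $\partial$ to $f_i(h)=0$ gives
$$
L_h\bigl(\bar b(h)\bigr)=-\bigl(f_i^\partial(h)\bigr)_i .
$$
So $\bar b$ is smooth. Since $b(1)=0$, differentiation at the identity yields
$$
L_1\bigl(d\bar b_1(X)\bigr)=-\bigl((df_i^\partial)_1(X)\bigr)_i .
$$
Applying $\partial$ to $(df_i)_1(X)=0$ and using \eqref{eq:dX} gives the same value for $L_1(\bar s(X))$. Hence $d\bar b_1=\bar s$.
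\end{proof}

\subsection{Invisibility}

\begin{thm}\label{thm:invisible}
If $(\mfh,\partial)$ is admissible, then $[\kappa_\partial]\in H^2(\mfh,\mfh_\CC)$ is invisible.
\end{thm}

\begin{proof}
Let $\omega$ be a flat $\mfh$-form on $M$. Choose an open cover $\{U_a\}$ with smooth maps $g_a:U_a\to H$ such that $g_a^{-1}dg_a=\omega$, and a subordinate partition of unity $\{\phi_a\}$. The maps $h_{ac}=g_ag_c^{-1}$ are locally constant on $U_a\cap U_c$. For every $\mfm$-valued function $f$ on $U_a$ we have
\begin{equation}\label{eq:gauge}
d_\omega\bigl(\Ad(g_a)^{-1}f\bigr)=\Ad(g_a)^{-1}df .
\end{equation}

By Lemma \ref{lem:smooth} there is a smooth map $B:H\to\mfm$ with $B\equiv b$. Put
$$
u_a=\Ad(g_a)^{-1}B(g_a),\qquad z_{ac}=\Ad(g_a)^{-1}b(h_{ac}).
$$
Both are smooth, the second because $h_{ac}$ is locally constant. Lemma \ref{lem:smooth} and \eqref{eq:gauge} give
$$
d_\omega u_a\equiv\omega^*s,\qquad d_\omega z_{ac}=0 .
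$$
Applying \eqref{eq:cocycle} to $g_a=h_{ac}g_c$ and to $h_{ac}=h_{aa'}h_{a'c}$ gives
$$
u_a\equiv u_c+z_{ac},\qquad z_{ac}=z_{aa'}+z_{a'c}.
$$
The last relation is an equality in $\mfm$, not only a congruence. Define on $U_a$
\begin{equation}\label{eq:primitive}
w_a=\sum_c\phi_c\,(u_c+z_{ac}),\qquad\gamma=\omega^*s-d_\omega w_a .
\end{equation}
Since $w_a-w_{a'}=z_{aa'}$ is $d_\omega$-closed, $\gamma$ is a global one-form. Since $w_a\equiv u_a$, it takes its values in $\mfh_\CC$. Finally, $d_\omega\gamma=\omega^*\delta s=\omega^*\kappa$ by \eqref{eq:ds}.
\end{proof}

\subsection{Fields of definition}

\begin{dfn}
A real Lie algebra $\mfg$ satisfies condition {\rm (K)} if, for every admissible pair $(\mfh,\partial)$, every basis of $\mfh$ and every embedding $\mfg\subset\mfh$, the restriction of $\kappa_\partial$ to $\mfg$ is a coboundary in $C^2(\mfg,\mfh_\CC)$.
\end{dfn}

If $\mfg\subset\mfh$, then a flat $\mfg$-form is a flat $\mfh$-form. So Theorem \ref{thm:invisible} shows that a Lie algebra violating (K) has a nonzero invisible class.

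\begin{prop}\label{prop:K}
Condition {\rm (K)} implies the properties {\rm (i)--(iii)} of Theorem A.
\end{prop}

\begin{proof}
By Ado's theorem we may regard $\mfg$ as a matrix algebra. Taking $\mfh=\mfg$, we see that $\kappa_\partial$ is a coboundary for all exponential derivations. Lemma \ref{lem:descent} of the appendix gives (i).

If $\mfg$ is algebraic, we use a faithful representation of the algebraic group instead. Then $\kappa_\partial$ is a coboundary for all derivations. By Lemma \ref{lem:descent}, $\mfg$ has a basis with real algebraic structure constants. This is (iii).

For (ii), let $\mfh$ be the algebraic hull of the matrix algebra $\mfg$. By Chevalley's theorem \cite[Corollary 7.9]{BorelLAG}, the algebra $\mfd=[\mfg,\mfg]$ equals $[\mfh,\mfh]$. Choose a basis of $\mfh$ extending a basis of $\mfd$, and let $\partial$ be any derivation. Then $\kappa_\partial$ takes its values in $\mfd_\CC$, and it restricts to the Kodaira--Spencer cochain of $\mfd$. By (K) there is a linear map $\varphi:\mfg\to\mfh_\CC$ with
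$$
\kappa_\partial(X,Y)=[X,\varphi Y]-[Y,\varphi X]-\varphi[X,Y]\qquad\text{for }X,Y\in\mfg .
$$
This identity shows that $\varphi(\mfd)\subset\mfd_\CC$. So the Kodaira--Spencer cochain of $\mfd$ is the coboundary of $\varphi|_\mfd$ in $C^2(\mfd,\mfd_\CC)$, and Lemma \ref{lem:descent} applies to $\mfd$.
\end{proof}

\section{Arithmetic Lie foliations}\label{sec:arith}

We use three classical results.
\begin{itemize}
\item Every real semisimple Lie algebra has a $\QQ$-form $\mathfrak k_0\oplus\mathfrak p_0$ whose real span is a Cartan decomposition \cite[Section 3]{Borel63}.
\item If the reductive quotient of a connected $\QQ$-group is anisotropic, then its arithmetic subgroups are cocompact in the group of real points \cite[Theorem 4.12]{PR}.
\item Let $\mathbf S$ be a unipotent or a simply connected semisimple group over a number field that has a complex place. Then its arithmetic subgroups are dense in $\mathbf S(\RR)$ at each real place. This follows from strong approximation \cite[Theorem 7.12]{PR} and the connectedness of $\mathbf S(\RR)$.
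\end{itemize}

\begin{prop}\label{prop:lattice}
Let $\mfg$ be algebraic and defined over a number field, and let $G$ be its simply connected group. Then there are a simply connected Lie group $L=G\ltimes L'$ and a cocompact lattice $\Gamma\subset L$ whose image under the projection $p:L\to G$ is dense.
\end{prop}

\begin{proof}
By the Levi decomposition of algebraic groups \cite[Theorem 2.3]{PR}, we can write $\mfg=\mfu\rtimes\operatorname{Lie}\mathbf R$. Here $\mfu$ is nilpotent, and $\mathbf R=\mathbf S\times\mathbf T$ acts on $\mfu$ through a rational representation by automorphisms. After an isogeny, $\mathbf S$ is simply connected semisimple and $\mathbf T$ is a product of copies of $\GL_1$ and $\SO(2)$.

Let $d=\sqrt[4]{2}$ and $k=\QQ(d)\subset\RR$. This field has the real place $v_0$ given by the inclusion, a real place $v_1$ with $d\mapsto-d$, and one complex place. We give $\mathbf R$ a $k$-structure as follows. For $\mathbf S$ take the simply connected $k$-group with Lie algebra $k\mathfrak k_0\oplus\sqrt d\,k\mathfrak p_0$. Replace each factor $\GL_1$ by $\SO(x^2-dy^2)$, and keep the factors $\SO(2)$. At $v_0$ this is the given real group. At $v_1$ it is compact, so $\mathbf R$ is anisotropic over $k$.

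Fix a basis of $\mfg$ with algebraic structure constants. Consider the following data: the structure constants of $\mfu$, the coefficients of the representation of $\mathbf R$ on $\mfu$, and the matrix of an isomorphism $\mfu\rtimes\operatorname{Lie}\mathbf R\to\mfg$. They form a real solution of a finite system of polynomial equations and inequations with real algebraic coefficients. By the Tarski--Seidenberg principle, the system has a solution in a number field $k'$ with $k\subset k'\subset\RR$. We replace our data by this solution.

Let $\mathbf U$ be the unipotent $k'$-group with Lie algebra $\mfu$, and put
$$
\mathbf L=\Res_{k'/\QQ}\mathbf U\rtimes\Res_{k/\QQ}\mathbf R .
$$
Its reductive quotient is anisotropic over $\QQ$. So an arithmetic subgroup $\Gamma_1$ of the identity component $L_1$ of $\mathbf L(\RR)$ is a cocompact lattice. The group $L_1$ splits according to the infinite places of $k'$ and $k$. The two places given by the inclusions in $\RR$ contribute a subgroup $G_1$ with Lie algebra $\mfg$. The remaining places contribute a connected normal subgroup $L_1'$, and $L_1=G_1\ltimes L_1'$.

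The closure of the image of $\Gamma_1$ in $G_1$ contains $\mathbf U(\RR)$ and $\mathbf S(\RR)$ by strong approximation. An arithmetic subgroup of $\SO(x^2-dy^2)$ is a cocompact lattice in $\RR^*\times S^1\times\CC^*$, so it has rank two. An arithmetic subgroup of $\SO(2)$ is a cocompact lattice in $S^1\times S^1\times\CC^*$, so it has rank one. Both inject into the first factor, and their closures there contain the identity component. Hence $\Gamma_1$ has dense image in $G_1$.

Finally let $L$ be the universal cover of $L_1$, and let $\Gamma$ be the preimage of $\Gamma_1$. Then $p(\Gamma)$ is the full preimage in $G$ of a dense subgroup of $G_1$, so it is dense.
\end{proof}

\begin{prop}\label{prop:converse}
Under the hypotheses of Proposition \ref{prop:lattice}, the statements {\rm (c)} and {\rm (d)} of Theorem B hold.
\end{prop}

\begin{proof}
Let $\mfl$ be the Lie algebra of $L$, and let $M=\Gamma\backslash L$. The left Maurer--Cartan form of $L$, followed by the projection $\mfl\to\mfg$, defines a $\mfg$-Lie foliation of $M$. Call this form $\omega$. The leaves are the orbits of $L'$, and they are dense because $p(\Gamma)$ is dense.

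Write $\Omega^*(M,V)=C^\infty(M)\otimes C^*(\mfl,V)$ by means of the left invariant coframe. Integration against the $L$-invariant probability measure of $M$ kills derivatives along left invariant vector fields. It therefore defines a chain map $\Omega^*(M,V)\to C^*(\mfl,V)$. Followed by restriction to the subalgebra $\mfg$, this map is a left inverse of $\omega^*$. This proves (c).

For (d) we use a cut-and-project construction. Choose compact sets $K\subset G$ and $K'\subset L'$ such that $KK'$ meets every coset in $L/\Gamma$, and set
$$
D=\{x\in G\mid xK'\cap\Gamma\neq\emptyset\}.
$$
For $g\in G$ the coset $g^{-1}\Gamma$ meets $KK'$, so $gK$ meets $D$. Thus $G=DK^{-1}$. Now let $C\subset G$ be compact, and let $x,y\in D$ with $x^{-1}y\in C$. Choose $\gamma\in xK'\cap\Gamma$ and $\gamma'\in yK'\cap\Gamma$. Then $\gamma^{-1}\gamma'$ lies in the finite set $\Gamma\cap K'^{-1}CK'$, and $x^{-1}y=p(\gamma^{-1}\gamma')$. So $D^{-1}D\cap C$ is finite.
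\end{proof}

\section{Vanishing of characteristic classes}\label{sec:main}

\subsection{Riemannian foliations}

\begin{proof}[Proof of Theorem A]
Suppose that $\mfg$ violates (K). By Theorem \ref{thm:invisible} it has a nonzero invisible class. By Lemma \ref{lem:duality} and Proposition \ref{prop:Molino}, every basic $q$-form is then exact on $M$, contrary to the hypothesis. So (K) holds, and Proposition \ref{prop:K} gives (i)--(iii). The Euler and Pontryagin forms of the transverse Levi-Civita connection are basic, which justifies the example in the statement.
\end{proof}

\subsection{Delone sets}

\begin{prop}\label{prop:Delone}
If a simply connected Lie group $G$ contains a Delone set $D$ of finite local complexity, then its Lie algebra $\mfg$ satisfies {\rm (K)}.
\end{prop}

\begin{proof}
Let $(\mfh,\partial)$ be admissible, let $\mfg\subset\mfh$, and let $\iota:G\to H$ integrate the inclusion. We run the proof of Theorem \ref{thm:invisible} for the left Maurer--Cartan form $\omega$ of $G$, with the following choices.

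Let $G=DK$ with $K$ compact. Take a function $\phi\in C_c^\infty(G)$ with $\phi\geq0$ that is positive on $K$, and a relatively compact open set $U$ containing its support. For $x\in D$ put
$$
U_x=xU,\qquad g_x(g)=\iota(x^{-1}g),\qquad\phi_x(g)=\frac{\phi(x^{-1}g)}{\sum_{y\in D}\phi(y^{-1}g)} .
$$
Then $h_{xy}=\iota(x^{-1}y)$. By \eqref{eq:primitive}, the function $g\mapsto w_x(xg)$ on $U$ depends only on the set $x^{-1}D\cap\overline U\,\overline U^{-1}$. This is a subset of the finite set $D^{-1}D\cap\overline U\,\overline U^{-1}$, so only finitely many such functions occur. The sets $xK$ cover $G$. Hence the coefficients of $\gamma$ in the left invariant coframe are bounded on $G$, together with all their iterated left invariant derivatives.

Let $R$ be the radical of $G$, with Lie algebra $\mfr$. As an abstract solvable group, $R$ has a right invariant mean $m$ on the bounded functions. Let $X\in\mfr$, and suppose that $f$, $Xf$ and $X^2f$ are bounded on $R$. Then $Xf$ is the uniform limit of $\bigl(f(\,\cdot\,\exp\tau X)-f\bigr)/\tau$ as $\tau\to0$, so $m(Xf)=0$. We restrict the equation $d_\omega\gamma=\omega^*\kappa$ to $R$ and apply $m$ to the coefficients. This gives $\delta(m\gamma)=\kappa|_\mfr$ in $C^2(\mfr,\mfh_\CC)$.

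The quotient $\mfs=\mfg/\mfr$ is semisimple, so $H^1(\mfs,\cdot)$ and $H^2(\mfs,\cdot)$ vanish on finite-dimensional modules. By the Hochschild--Serre spectral sequence, the restriction $H^2(\mfg,\mfh_\CC)\to H^2(\mfr,\mfh_\CC)$ is injective. Therefore $\kappa|_\mfg$ is a coboundary.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $\mfg$ be arbitrary. Clearly (c) implies (b). Condition (K) follows from (b) by Theorem \ref{thm:invisible}, and from (d) by Proposition \ref{prop:Delone}. So each of (b), (c), (d) implies (i)--(iii) by Proposition \ref{prop:K}. The same holds for (e) by Theorem A. The countability statement follows from (i).

Now let $\mfg$ be algebraic. By (iii), each of (b)--(e) implies (a). By Proposition \ref{prop:converse}, (a) implies (c) and (d), and hence (b). If $\mfg$ is also unimodular, then $[\nu]\neq0$ in $H^n(\mfg,\RR)$, so (c) implies (e).
\end{proof}

\subsection{Examples}
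For $t\in\RR\setminus\{0,-1\}$ put $(a_1,a_2,a_3)=(1,t,-1-t)$. Let $\mfg_t$ be the nilpotent Lie algebra with basis $X_1,X_2,X_3,Y_1,Y_2,Y_3,Z$ and nonzero brackets
$$
[X_2,X_3]=Y_1,\quad[X_3,X_1]=Y_2,\quad[X_1,X_2]=Y_3,\quad[X_i,Y_i]=a_iZ .
$$
The Jacobi identity amounts to $a_1+a_2+a_3=0$.

Let $E=\mfg_t/[\mfg_t,\mfg_t]$. The bracket identifies the second quotient of the lower central series with $\Lambda^2E$, and it gives a pairing $E\times\Lambda^2E\to\RR Z$. Comparing this pairing with the wedge product yields an endomorphism of $E$, well defined up to a scalar, with eigenvalues $a_1,a_2,a_3$. Hence $\mfg_t$ is defined over a number field if and only if $t$ is algebraic. By Proposition \ref{prop:K}, Theorem \ref{thm:invisible}, Lemma \ref{lem:duality} and Theorem B, \emph{the volume class in $H^7(\mfg_t,\RR)$ is invisible if and only if $t$ is transcendental.}

We turn this into a statement about Pontryagin classes. Let $G_t$ be the simply connected group of $\mfg_t$, and let $\bar G_t=G_t/\exp(\ZZ Z)$. The center of $\bar G_t$ is a circle, which we let act on $\CP^3$ by multiplying the last homogeneous coordinate. The group $\bar G_t$ acts properly on the $12$-dimensional manifold
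$$
T_t=\bar G_t\times_{S^1}\CP^3,
$$
so it preserves a Riemannian metric. A foliation is \emph{modelled on $T_t$} if it is given by local submersions to $T_t$ that differ by locally constant maps to $\bar G_t$.

\begin{prop}\label{prop:example}
For every $t$ there is a foliation $\F$ of a closed manifold $M$, modelled on $T_t$, with $p_1^3\neq0$ in $H^{12}(M,\F)$. The ratios of its basic characteristic numbers are rational and independent of $t$. If $t$ is transcendental, then all Pontryagin classes of degree $12$ vanish in the real cohomology of every manifold with a foliation modelled on $T_t$.
\end{prop}

\begin{proof}
Choose a finitely generated dense subgroup $\Gamma\subset G_t$ containing $\exp Z$. The group $\Gamma\cap\exp(\QQ Z)$ is cyclic. After applying a dilation of the graded group $G_t$, we may assume that it is generated by $\exp Z$.

We now use the standard construction of nilpotent Lie foliations \cite{Haefliger84}. By Malcev's theorem, $\Gamma$ is a cocompact lattice in a simply connected nilpotent group $\widetilde G$, and the inclusion of $\Gamma$ extends to a surjection $\widetilde G\to G_t$. The one-parameter subgroup of $\widetilde G$ through the central element $\exp Z$ of $\Gamma$ defines a free circle action on $N=\Gamma\backslash\widetilde G$. The submersion $\widetilde G\times\CP^3\to T_t$ induces a foliation $\F$ modelled on $T_t$ on the closed manifold $M=N\times_{S^1}\CP^3$.

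The base $N/S^1$ of this $\CP^3$-bundle has a Lie foliation with dense leaves and Lie algebra $\mfg_t/\RR Z$. Let $\zeta$ be the left invariant form dual to $Z$. It is a connection form for $\bar G_t\to\bar G_t/S^1$, and its curvature $\Omega=d\zeta$ is nondegenerate on $\mfg_t/\RR Z$. So $\Omega^3$ is nonzero in the top basic cohomology $H^6(\mfg_t/\RR Z,\RR)$ of the base.

The tangent bundle of $T_t$ is the sum of the vertical bundle and an equivariantly trivial bundle. Thus the basic Euler class vanishes. For an integral Pontryagin polynomial $P$ of degree $12$, the fiber integral of its basic class is $\pm c_P\,\Omega^3$, where $c_Pu^3$ is the corresponding equivariant Pontryagin number of $\CP^3$. The integers $c_P$ do not depend on $t$. In
$$
H^*_{S^1}(\CP^3)=\RR[h,u]/\bigl(h^3(h+u)\bigr)
$$
we have $p_1=3h^2+(h+u)^2$ and $\int h^{3+j}=(-u)^j$. Therefore
$$
\int p_1^3=\int\bigl(64h^6+96h^5u+96h^4u^2+56h^3u^3\bigr)=-8u^3\neq0 .
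$$
This proves the first two statements.

Let $t$ be transcendental, and let $M'$ carry a foliation modelled on $T_t$. The circle bundle $\bar G_t\times\CP^3\to T_t$ pulls back to a circle bundle $\pi:M''\to M'$. Its total space has a flat $\mfg_t$-form $\omega$ and a map $f$ to $\CP^3$. Let $\alpha$ be the form on $M'$ induced by an invariant $12$-form on $T_t$. Then
$$
\pi^*\alpha\wedge\omega^*\zeta=\omega^*\nu\wedge f^*\mu
$$
for some form $\mu$ of top degree on $\CP^3$. The right side is exact because $\omega^*\nu$ is exact. Integration along the circles shows that $\alpha$ is exact. This applies to the Pontryagin forms of an invariant metric.
\end{proof}

For rational $t$ the conclusion is different. Then $G_t$ has a lattice, and the same computation with a lattice in place of $\Gamma$ gives a closed $12$-manifold, locally isometric to $T_t$, with $p_1^3\neq0$.

\begin{remark}\label{rem:gap}
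Let $\mfg$ be the unimodular algebra $\RR^3\rtimes\RR$ with weights $1,\alpha,-1-\alpha$. If $\alpha\notin\EE$, then $\mfg$ is not defined over $\EE$, so its volume class is invisible and its group has no Delone set of finite local complexity.

The field $\EE$ in (i) cannot be replaced by a number field. Take a matrix in $\mathbf{SL}_3(\ZZ)$ with positive eigenvalues and irreducible characteristic polynomial. Its mapping torus is a compact quotient of one of these groups. The corresponding $\alpha$ is an irrational quotient of logarithms of algebraic numbers, so it is transcendental by the Gelfond--Schneider theorem.

We do not determine exactly which non-algebraic Lie algebras have invisible classes. For example, the case $\alpha=\sqrt2$ is left open.
\end{remark}

\appendix
\section{Descent of structure constants}

The following lemma is an instance of the descent principle of \cite{Buium}. We give a direct proof.

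\begin{lemma}\label{lem:descent}
Let $\mfh$ be a real Lie algebra with a chosen basis, and let $\mathcal D$ be a set of derivations of $\CC$. Let $K$ be the field of real numbers killed by all $\partial\in\mathcal D$. If $\kappa_\partial$ is a coboundary in $C^2(\mfh,\mfh_\CC)$ for every $\partial\in\mathcal D$, then $\mfh$ is defined over $K$.
\end{lemma}

\begin{proof}
Let $r=\dim\mfh$, and regard the structure constants as a real point $c$ of $\operatorname{Hom}(\Lambda^2\CC^r,\CC^r)$. Let $O$ be its orbit under $\GL_r(\CC)$. The tangent space $T_cO$ is the space of coboundaries. So the hypothesis says that $\partial c\in T_cO$ for all $\partial\in\mathcal D$.

Let $I$ be the ideal of the Zariski closure $\overline O$. Take $f\in I$, $\partial\in\mathcal D$ and $g\in\GL_r(\QQ)$. Applying $\partial$ to $f(gc)=0$ gives
$$
f^\partial(gc)+df_{gc}(g\,\partial c)=0 .
$$
The second term vanishes, because $g\,\partial c$ is tangent to $O$ at $gc$. As $\GL_r(\QQ)c$ is Zariski dense in $O$, we conclude that $f^\partial\in I$. The ideal $I$ is also stable under complex conjugation, since $c$ is real.

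For each $m$, consider the reduced echelon basis, with respect to the monomials, of the space of polynomials in $I$ of degree at most $m$. If $f$ belongs to this basis, then $f^\partial$ and $f-\bar f$ lie in the same space and have zero coefficients at all pivots. Hence both vanish, and $f$ has coefficients in $K$. So $\overline O$ is defined over $K$.

The orbit $O$ is smooth and Zariski open in $\overline O$. Near $c$, the real points of $\overline O$ therefore form a manifold, and its tangent space at $c$ is the space of real coboundaries. It follows that the real orbit $\GL_r(\RR)c$ contains a neighborhood of $c$ in $\overline O(\RR)$. A derivation that vanishes on a subfield vanishes on all elements algebraic over it, so $K$ is real closed. By the Tarski--Seidenberg principle, the $K$-points are dense in $\overline O(\RR)$. Thus $\GL_r(\RR)c$ contains a $K$-point, which is the system of structure constants of $\mfh$ in another basis.
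\end{proof}

\end{document}
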